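\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Optimal Berry--Esseen constants for the Laplace approximation of geometric sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\begin{abstract}
We determine the best constant in the Berry--Esseen inequality for geometric sums of i.i.d.\ mean zero random variables. When the number of summands is geometric on $\{0,1,\ldots\}$ with mean $\mu$, the Kolmogorov distance to the Laplace distribution is at most $\mu^{-1/2}/(2\sqrt2)$ times the standardised third absolute moment. This holds for every $\mu>0$, and $1/(2\sqrt2)$ cannot be reduced. The same constant is optimal in the leading term when the index starts from one. For independent summands that only share their variance, we show that the optimal leading constant is strictly larger and equals $(2+\sqrt2)/8$. The first result comes from the Wiener--Hopf factorisation and a comparison principle. The second combines Stein's method with a new moment inequality for lattice distributions.
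\end{abstract}

\noindent{\bf AMS 2020 Subject Classification:} Primary 60F05; 60G50; 62E17

\section{Introduction}

A centered random walk with finite variance is approximately normal at a large fixed time. At an independent geometric time with large mean, it is instead approximately Laplace distributed. This paper is concerned with the exact size of the worst-case error in the second approximation.

Write $\mathrm{Laplace}(0,b)$ for the distribution with density $\frac{1}{2b}\e^{-|x|/b}$, $x\in\R$. Throughout, $X_1,X_2,\ldots$ are independent random variables with
\begin{equation}\label{ass}
\E[X_i]=0,\qquad \E[X_i^2]=\sigma^2\in(0,\infty),\qquad \rho_3=\sup_{i\geq1}\E[|X_i|^3]<\infty.
\end{equation}
Let $0<p<1$ and $q=1-p$, and let $N_p$ be independent of the $X_i$ with $\PP(N_p=n)=pq^{n-1}$, $n\geq1$. Two conventions for geometric sums are in common use, namely
\[
S_p=\sqrt p\sum_{i=1}^{N_p}X_i\qquad\text{and}\qquad S_p^*=\sqrt{\frac pq}\sum_{i=1}^{N_p-1}X_i.
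\]
Both sums have variance $\sigma^2$ and converge in distribution to $Z\sim\mathrm{Laplace}(0,\sigma/\sqrt2)$ as $p\to0$. We measure the error in the Kolmogorov distance $\dK(U,V)=\sup_x|\PP(U\leq x)-\PP(V\leq x)|$.

Pike and Ren \cite{pike} introduced Stein's method for this problem. Gaunt \cite[Theorem 1.1]{gaunt} refined their approach and obtained two Kolmogorov bounds. The first is
\begin{equation}\label{gauntbd}
\dK(S_p,Z)\leq\sqrt2\Big(\frac72+\sqrt{10}\Big)\frac{\sqrt p}{\sigma}\sup_{i\geq1}\|F_{X_i}^{-1}-F_{X_i^L}^{-1}\|_\infty,
\end{equation}
where $X_i^L$ has the centered equilibrium distribution of $X_i$ (see Section \ref{sec4}). The supremum here may be infinite. The second bound has order $p^{k/(2k+2)}$ when the absolute moments of order $k+2$ are bounded, which is $p^{1/4}$ under (\ref{ass}). For related uses of Stein's method, see Slepov \cite{slepov} and Daly, Gaunt and Sutcliffe \cite{dgs}.

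The rate $\sqrt p$ is known under (\ref{ass}) alone. By conditioning on $N_p$, D\"obler \cite{dobler} proved that $\dK(S_p,Z)\leq2C_0\rho_3\sigma^{-3}\sqrt p+12p$, where $C_0\leq0.56$ is the classical Berry--Esseen constant \cite{s10}. As $p\to0$, the factor $2C_0$ can be replaced by $\sqrt\pi C_0$. Since $C_0\geq0.4097$ \cite{esseen}, this argument cannot give a constant below $0.726$. For i.i.d.\ summands one can do better by viewing $S_p^*$ as a mixed Poisson sum. The results of Korolev and Shevtsova \cite{ks} and Shevtsova \cite{s18} then bound $\dK(S_p^*,Z)$ by about $0.54\rho_3\sigma^{-3}\sqrt{p/q}$. These are the smallest constants of which we are aware. Our first theorem gives the optimal one.

\begin{theorem}\label{thm1}
Let $X_1,X_2,\ldots$ be i.i.d.\ and satisfy (\ref{ass}). Then, for every $0<p<1$,
\begin{align}
\label{main1}\dK(S_p^*,Z)&\leq\frac{1}{2\sqrt2}\,\frac{\rho_3}{\sigma^3}\sqrt{\frac{p}{1-p}},\\
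\label{main2}\dK(S_p,Z)&\leq\frac{1}{2\sqrt2}\,\frac{\rho_3}{\sigma^3}\sqrt{\frac{p}{1-p}}+\frac{p}{2(1-p)}.
\end{align}
In neither inequality can $1/(2\sqrt2)=0.3535\ldots$ be replaced by a smaller number, even if the value of $\rho_3/\sigma^3\in[1,\infty)$ is prescribed.
\end{theorem}

\begin{remark}
For random signs, (\ref{gauntbd}) gives about $9.42\sqrt p$, whereas (\ref{main2}) is asymptotically an equality. Some correction to the leading term $\rho_3\sigma^{-3}\sqrt p/(2\sqrt2)$ is needed for $S_p$, because in this example $\dK(S_p,Z)\to\frac12(1-\e^{-\sqrt2})=0.378\ldots$ as $p\to1$.
\end{remark}

The Kolmogorov bounds of \cite{gaunt} do not require the summands to be identically distributed. In that generality Theorem \ref{thm1} is false, and our second theorem identifies the constant that takes the place of $1/(2\sqrt2)$.

\begin{theorem}\label{thm2}
Let $X_1,X_2,\ldots$ be independent and satisfy (\ref{ass}). Then, as $p\to0$,
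\begin{equation}\label{main3}
\dK(S_p,Z)\leq\bigg(\frac{2+\sqrt2}{8}\,\frac{\rho_3}{\sigma^3}+o(1)\bigg)\sqrt p,
\end{equation}
where the $o(1)$ term depends only on $p$ and $\rho_3/\sigma^3$. The constant $(2+\sqrt2)/8=0.4267\ldots$ is optimal: there is a sequence of two-valued summands for which $p^{-1/2}\dK(S_p,Z)\to\frac{2+\sqrt2}{8}\rho_3/\sigma^3$. The same statements hold for $S_p^*$.
\end{theorem}

The remainder in (\ref{main3}) is obtained by compactness and is not explicit. We do not know whether it can be omitted, and we do not consider the optimal constants in other metrics.

Section \ref{sec2} derives moment identities and a comparison principle from the Wiener--Hopf factorisation. Theorem \ref{thm1} is proved in Section \ref{sec3} and Theorem \ref{thm2} in Section \ref{sec4}. The latter proof relies on an inequality for lattice distributions, which is established in Section \ref{sec5}. We use the following notation in all sections:
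\[
R_n=\sum_{i=1}^nX_i,\qquad W=R_{N_p-1},\qquad b^2=\frac{q\sigma^2}{2p},\qquad L(x)=\PP(Z_b\leq x),
\]
where $Z_b\sim\mathrm{Laplace}(0,b)$ is independent of everything else. Thus $\dK(S_p^*,Z)=\dK(W,Z_b)$.

\section{The Wiener--Hopf factorisation for geometric sums}\label{sec2}

In this section the $X_i$ are i.i.d. Let $M=\max_{0\leq n<N_p}R_n$ and $M'=-\min_{0\leq n<N_p}R_n$. The Wiener--Hopf factorisation \cite[Chapter XVIII]{feller} states that
\begin{equation}\label{wh}
\E[\e^{\mathrm itW}]=\E[\e^{\mathrm itM}]\,\E[\e^{-\mathrm itM'}],\qquad t\in\R.
\end{equation}
Let $\tau=\inf\{n:R_n>0\}$, and let $H(\mathrm dy)=\PP(\tau<N_p,\,R_\tau\in\mathrm dy)$, a measure of mass $|H|\leq q$. By the memoryless property, $M$ has law $(1-|H|)\sum_{j\geq0}H^{*j}$. With $\Pi=H/(1-|H|)$, this gives
\begin{equation}\label{cg}
\frac{1}{\E[\e^{\mathrm itM}]}=1+\int(1-\e^{\mathrm ity})\,\Pi(\mathrm dy),\qquad \int y\,\Pi(\mathrm dy)=\E[M].
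\end{equation}
Define $\Pi'$ from $M'$ in the same way. Both are finite measures on $(0,\infty)$, and they have finite third moments because $M,M'\leq\sum_{i<N_p}|X_i|$.

Since $\E[W]=0$, we have $\E[M]=\E[M']>0$. Theorem \ref{thm1} is scale invariant, so \emph{we rescale the summands to make $\E[M]=\E[M']=1$}. Let $\xi$ and $\eta$ be independent with laws $y\,\Pi(\mathrm dy)$ and $y\,\Pi'(\mathrm dy)$, and put
\[
\alpha=\tfrac12\E[\xi],\quad \beta=\tfrac12\E[\eta],\quad s=\alpha+\beta,\quad \delta=\beta-\alpha,\quad \varepsilon=\E[(\beta-\eta)_+],\quad J(x,y)=\frac{(x-y)^2}{\max\{x,y\}}.
\]
Let $c=\rho_3/(4\sigma^2b)$, which is the right-hand side of (\ref{main1}). Estimates for ladder height moments in terms of $\rho_3/\sigma^2$ go back at least to Mogul'skii \cite{mog}. Here we need exact identities.

\begin{lemma}\label{lemmom}
We have $b^2=1+s$ and
\begin{equation}\label{cid}
4b^3c=s+\E[J(\xi,\eta)]+\tfrac12\E[\xi^2+\eta^2]=sb^2+Q,
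\end{equation}
where $Q=\E[J(\xi,\eta)]+\delta^2+\frac12\Var(\xi)+\frac12\Var(\eta)$.
\end{lemma}

\begin{proof}
The reciprocal of the left-hand side of (\ref{wh}) is $1+\frac qp(1-\E[\e^{\mathrm itX_1}])$. Take reciprocals in (\ref{wh}), insert (\ref{cg}), and equate the finite signed measures having these Fourier transforms. For $g$ of at most cubic growth with $g(0)=0$, we obtain
\[
\frac qp\E[g(X_1)]=\E\bigg[\frac{g(\xi)}{\xi}+\frac{g(-\eta)}{\eta}+\frac{g(\xi)+g(-\eta)-g(\xi-\eta)}{\xi\eta}\bigg].
\]
The choice $g(x)=x^2$ gives $2b^2=2s+2$. For $g(x)=|x|^3$, the left-hand side is $8b^3c$ and the last fraction equals $\xi+\eta+2J(\xi,\eta)$. This proves the first equality in (\ref{cid}). The second follows from $2\alpha^2+2\beta^2=s^2+\delta^2$.
\end{proof}

\begin{lemma}\label{lemJ}
Let $G=\E[J(\xi,\eta)]-2\varepsilon$. Then $G\geq0$. If $0<\delta<3s/5$, then $G\geq\delta^2/(2s)$.
\end{lemma}

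\begin{proof}
For $x,y>0$ and $0\leq u\leq1$,
\begin{equation}\label{tang}
J(x,y)\geq(1-u^2)y-2(1-u)x,\qquad J(x,y)\geq(1-u^2)x-2(1-u)y.
\end{equation}
Indeed, the two sides of the first inequality differ by $(x-uy)^2/y$ if $x\leq y$, and its right-hand side is non-positive if $x>y$. The second inequality follows by symmetry.

If $\delta\leq0$, the second inequality with $u=0$ gives $\E[J(\xi,\eta)\,|\,\eta]\geq2(\alpha-\eta)_+\geq2(\beta-\eta)_+$, so $G\geq0$.

If $\delta>0$, set $a=\alpha/\beta\in(0,1)$ and $Y=\eta/(2\beta)$, so that $\E[Y]=1$. Use the first inequality in (\ref{tang}) with $u=a$ and the second with $u=(1-a^2)/2$. This gives
\[
\frac{\E[J(\xi,\eta)\,|\,\eta]}{2\beta}\geq(1-a^2)(Y-1)+\max\Big\{(1-a)^2,\;1-2Y+a(1-a)\Big(1-\frac{(1-a)(1+a)^2}{4}\Big)\Big\}.
\]
As $(1-a)(1+a)^2\leq32/27$, the maximum is at least $(1-2Y)_++(1-a)\min\{1-a,2a/3\}$. Taking expectations yields $G\geq2\delta\min\{1-a,2a/3\}\geq0$. Finally, $1-a\geq\delta/s$, and $\delta<3s/5$ implies that $2a/3>1/6>\delta/(4s)$.
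\end{proof}

Let $F(x)=\PP(W<x)$. For bounded measurable $f$, define
\[
\mathcal Af(x)=f(x)+\E\bigg[\frac{f(x)-f(x-\xi)}{\xi}\bigg],\qquad
\mathcal Bf(x)=f(x)-\E\bigg[\frac{f(x+\eta)-f(x)}{\eta}\bigg].
\]
The next lemma is a two-sided version of the renewal comparison that underlies Lundberg's inequality in ruin theory.

\begin{lemma}\label{lemcomp}
Let $f$ be bounded and measurable, with $\mathcal Af\leq1$ on $(0,\infty)$. Suppose that either $\mathcal Bf\leq0$ on $(-\infty,0]$, or $f\leq F$ on $(-\infty,0]$. Then $f\leq F$ on $\R$.
\end{lemma}

\begin{proof}
By (\ref{cg}), $\mathcal A$ and $\mathcal B$ invert convolution with the laws of $M$ and $-M'$. Hence (\ref{wh}) gives $\mathcal AF(x)=\PP(-M'<x)=1$ for $x>0$, and $\mathcal BF(x)=\PP(M<x)=0$ for $x\leq0$. So, at every $x$, the function $D=f-F$ satisfies $\mathcal AD(x)\leq0$, $\mathcal BD(x)\leq0$ or $D(x)\leq0$. Let $\Lambda=\max\{\E[\xi^{-1}],\E[\eta^{-1}]\}$, which is finite because $\Pi$ and $\Pi'$ are. If $\sup D>0$, each of the three alternatives implies that $D(x)\leq\frac{\Lambda}{1+\Lambda}\sup D$, a contradiction.
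\end{proof}

We apply this to a function that is exponential on the negative half-line and piecewise quadratic on the positive half-line. Put
\[
m=1+\frac s2,\qquad k=\frac{1}{2(1+\alpha)+s+s^2/2}=\frac{1}{2m^2-\delta}.
\]

\begin{lemma}\label{lemtail}
For all $z\geq0$, we have $F(-z)\geq k\big((1+\alpha)\e^{-z}-\varepsilon\big)$.
\end{lemma}

\begin{proof}
Define a bounded, continuous, non-decreasing function by
\[
V(x)=\begin{cases}(1+\alpha)\e^x-\varepsilon,&x\leq0,\\ 1+\alpha-\varepsilon+\int_0^x(1+s-t)_+\dd t,&x>0.\end{cases}
\]
By Lemma \ref{lemcomp}, it suffices to show that $\mathcal AV\leq1/k$ on $(0,\infty)$ and $\mathcal BV\leq0$ on $(-\infty,0]$.

Let $x>0$. Then $V'(x-y)\leq V'(x)+y$ for all $y>0$ with $y\neq x$. This is clear if $y<x$, and for $y>x$ it follows from $V'(x-y)\leq1+s\leq V'(x)+x$. Therefore $\mathcal AV(x)\leq V(x)+V'(x)+\alpha$. The right-hand side is largest at $x=s$, where it equals $1/k-\varepsilon$.

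Now fix $y>0$ and let
\[
\omega(y)=\min\{1+s-y/2,\;1+\alpha+y/2\}=1+s-y/2-(\beta-y)_+.
\]
We claim that
\begin{equation}\label{claim}
\frac{V(y-z)-V(-z)}{y}-\omega(y)\e^{-z}\geq0,\qquad z\geq0.
\end{equation}
We may assume that $\omega(y)>0$. For $z\geq y$, the quotient is $(1+\alpha)\e^{-z}(\e^y-1)/y\geq(1+\alpha+y/2)\e^{-z}$. For $z=0$, it is at least $1+s-y/2$. On $[0,y]$, each of $V(y-z)$, $-V(-z)$ and $-\omega(y)\e^{-z}$ is concave in $z$, so the two endpoint cases complete the proof of (\ref{claim}). Since $\E[\omega(\eta)]=1+\alpha-\varepsilon$, we conclude that
\[
\mathcal BV(-z)\leq(1+\alpha)\e^{-z}-\varepsilon-(1+\alpha-\varepsilon)\e^{-z}\leq0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\noindent\emph{Proof of (\ref{main1}).} We keep the notation and scaling of Section \ref{sec2}. It is enough to prove that
\begin{equation}\label{onesided}
L(x)-F(x)\leq c,\qquad x\in\R,
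\end{equation}
because (\ref{onesided}) for the summands $-X_i$ gives $\PP(W\leq x)-L(x)\leq c$. Note that $1\leq b\leq m$ and $m^2-b^2=s^2/4$.

First let $x=-z\leq0$. With $v=\min\{k(1+\alpha),1/(2b)\}$, the function $\frac12\e^{-z/b}-v\e^{-z}$ is non-increasing on $[0,\infty)$. So Lemma \ref{lemtail} gives $L(-z)-F(-z)\leq\frac12-v+k\varepsilon$. Moreover,
\[
\frac12-k(1+\alpha)=\frac{ksm}{2}=\frac{s}{4m}(1+k\delta),\qquad \frac12-\frac1{2b}\leq\frac12-\frac1{2m}=\frac{s}{4m}.
\]
Hence $L(-z)-F(-z)\leq\frac{s}{4m}(1+k\delta_+)+k\varepsilon$. We multiply by $4b^3$ and compare with (\ref{cid}), using that
\[
sb^2-\frac{sb^3}{m}=\frac{b^2s^3}{4m(m+b)}\geq\frac{b^2s^3}{8m^2}.
\]
This reduces (\ref{onesided}) for $x\leq0$ to the inequality
\begin{equation}\label{key}
\frac{b^3ks\delta_+}{m}+4b^3k\varepsilon\leq Q+\frac{b^2s^3}{8m^2}.
\end{equation}

Suppose that $\delta\leq0$. As $(s-\eta)^2\geq2s(s/2-\eta)_+$ and $s/2\geq\beta$,
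\[
\delta^2+\tfrac12\Var(\eta)\geq\tfrac12\E[(s-\eta)^2]\geq s\varepsilon.
\]
By Lemma \ref{lemJ}, $Q\geq(2+s)\varepsilon=2m\varepsilon$. Since $4b^3k\leq2b^3/m^2\leq2m$, inequality (\ref{key}) follows.

Suppose that $\delta>0$. Then
\[
\frac{1+\beta}{k}=\Big(m+\frac\delta2\Big)(2m^2-\delta)=2m^3+\frac\delta2(ms-\delta)\geq2b^3,
\]
and $\Var(\eta)=\E[(2\beta-\eta)^2]\geq4\beta\varepsilon$. Thus $4b^3k\varepsilon\leq2\varepsilon+\frac12\Var(\eta)$. Writing $\lambda=b^2k$, it remains to show that
\begin{equation}\label{key2}
\frac bm\lambda s\delta\leq G+\delta^2+\frac{b^2s^3}{8m^2}.
\end{equation}
We have
\[
\lambda\leq\frac{1+s}{2+s+s^2/2}\leq\min\Big\{\frac35,\frac{\sqrt{1+s}}{2}\Big\}.
\]
If $\delta\geq3s/5$, the left-hand side of (\ref{key2}) is at most $\delta^2$, and $G\geq0$ finishes the proof. If $\delta<3s/5$, then Lemma \ref{lemJ} and the AM--GM inequality bound the right-hand side below by
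\[
\frac{1+2s}{2s}\delta^2+\frac{b^2s^3}{8m^2}\geq\frac bm\cdot\frac{\sqrt{1+2s}}{2}s\delta\geq\frac bm\lambda s\delta.
\]
This proves (\ref{onesided}) for $x\leq0$.

Now let $x>0$. By Taylor's theorem, for $y\geq0$,
\[
2bL'(x-y)\leq\e^{-(x-y)_+/b}\leq\e^{-x/b}\Big(1+\frac yb\Big)+\frac{y^2}{2b^2}.
\]
Averaging over $y\in[0,\xi]$ and taking expectations gives
\[
\mathcal AL(x)-1\leq\frac{\e^{-x/b}}{2b^2}(b+\alpha-b^2)+\frac{\E[\xi^2]}{12b^3}.
\]
Here $b+\alpha-b^2\leq m+\alpha-1-s=(\alpha-\beta)/2$. As $\alpha^2\leq\E[\xi^2]/4$, we obtain from (\ref{cid}) that
\[
4b^3\big(\mathcal AL(x)-1\big)\leq m(\alpha-\beta)_++\frac{\E[\xi^2]}3\leq s+\frac{\alpha^2}{2}+\frac{\E[\xi^2]}{3}\leq4b^3c.
\]
So $f=L-c$ satisfies $\mathcal Af\leq1$ on $(0,\infty)$, and we have already shown that $f\leq F$ on $(-\infty,0]$. Lemma \ref{lemcomp} now yields (\ref{onesided}) on $\R$. \hfill$\Box$

\medskip

\noindent\emph{Proof of (\ref{main2}).} Let $X$ be an independent copy of $X_1$. Then $R_{N_p}=_dW+X$, and $\dK(W+X,Z_b+X)\leq c$ by (\ref{main1}). It therefore suffices to show that $\dK(Z_b+X,Z_b/\sqrt q)\leq p/(2q)$.

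For this purpose, rescale so that $b=1$, that is, $\sigma^2=2p/q$. By symmetry we need only compare upper tails at points $x\geq0$. The function $\bar L=1-L$ has $|\bar L''|\leq\frac12$, so
\begin{equation}\label{tay}
\big|\E[\bar L(x-X)]-\tfrac12\e^{-x}\big|\leq\frac{p}{2q}.
\end{equation}
This gives $\E[\bar L(x-X)]\leq\frac12\e^{-x\sqrt q}+p/(2q)$. For the other direction, note that $\e^t\bar L(t)$ is non-decreasing. Using (\ref{tay}) at the origin, we get
\[
\E[\bar L(x-X)]\geq\e^{-x}\E[\bar L(-X)]\geq\frac12\e^{-x}\Big(1-\frac pq\Big)\geq\frac12\e^{-x\sqrt q}-\frac{p}{2q}.
\]
The last step holds because $\e^{-x\sqrt q}\leq\e^{-x}+(1-\sqrt q)(1-\e^{-x})$ by convexity, and $1-\sqrt q\leq p/q$. \hfill$\Box$

\medskip

\noindent\emph{Optimality.} Let $\sigma=1$. If a random variable $U$ has no mass in $(0,t)$, then
\begin{equation}\label{gap}
\dK(U,Z)\geq\frac12\PP(0<Z<t)=\frac{1-\e^{-\sqrt2t}}{4}=\frac{t}{2\sqrt2}+O(t^2).
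\end{equation}
Given $\rho\geq1$, let $X_1$ take each of the values $\pm\rho$ with probability $1/(2\rho^2)$, and the value $0$ otherwise. Then $\sigma=1$ and $\rho_3=\rho$, and (\ref{gap}) applies to both $S_p$ and $S_p^*$ with $t=\rho\sqrt p$. Letting $p\to0$ completes the proof. \hfill$\Box$

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We now take $\sigma=1$, and write $\rho=\rho_3$ and
\[
C=\frac{1+\sqrt2}{4}.
\]
The letter $K$ denotes constants that depend only on $\rho$ and may change from line to line. The total variation distance between $N_p$ and $N_p-1$ is $p$, and $\dK(Z_b,Z_b/\sqrt q)\leq p$. Hence $|\dK(S_p,Z)-\dK(W,Z_b)|\leq2p$. Since the $X_i$ may be replaced by $-X_i$, inequality (\ref{main3}) will follow from
\begin{equation}\label{goal}
\sup_{x\in\R}\big(\PP(W\leq x)-L(x)\big)\leq(C\rho+o(1))\sqrt{p/2}.
\end{equation}

We first express the left-hand side through the local behaviour of the walk near $x$. For $X$ with mean zero and unit variance, let $X^L$ have density $2\E[(X-y)_+]$ for $y\geq0$ and $2\E[(y-X)_+]$ for $y<0$. This is the centered equilibrium distribution of \cite{pike}. By Taylor's formula,
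\begin{equation}\label{ce}
\E[f(X)]-f(0)=\tfrac12\E[f''(X^L)]
\end{equation}
whenever $f'$ is Lipschitz. Define
\[
\kappa_X(y)=\mathbf 1(y\geq0)-\PP(X^L\leq y)=\begin{cases}\E[(X-y)_+^2],&y\geq0,\\-\E[(y-X)_+^2],&y<0.\end{cases}
\]
The function $|\kappa_X|$ decreases away from the origin on each half-line, and
\[
|\kappa_X(y)|\leq\min\Big\{1,\frac{\E[|X|^3]}{|y|}\Big\},\qquad \int\kappa_X=\E[X^L]=\frac{\E[X^3]}3,\qquad \int|\kappa_X|=\frac{\E[|X|^3]}3.
\]
The following lemma is a rearrangement of the Stein identity used in \cite{gaunt,pike}.

\begin{lemma}\label{lemid}
For $x\in\R$, we have $\PP(W\leq x)-L(x)=\sum_{n\geq1}pq^{n-1}a_n$, where
\[
a_n=\E[\kappa_{X_n}(x-R_{n-1})]-\E[\kappa_{X_n}(x-Z_b-R_{n-1})].
\]
\end{lemma}

\begin{proof}
Let $g(w)=\mathbf 1(w\leq x)$ and $f(w)=\E[g(w+Z_b)]=L(x-w)$, so that $b^2f''=f-g$ almost everywhere. Take $X_n^L$ independent of $R_{n-1}$. By telescoping and (\ref{ce}),
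\[
\E[f(W)]-f(0)=\sum_{n\geq1}q^n\E[f(R_n)-f(R_{n-1})]=\sum_{n\geq1}pq^{n-1}\E[(f-g)(R_{n-1}+X_n^L)].
\]
Now add $\E[(g-f)(W)]=\sum_{n\geq1}pq^{n-1}\E[(g-f)(R_{n-1})]$, and use that $g(w)-\E[g(w+X_n^L)]=\kappa_{X_n}(x-w)$.
\end{proof}

The Berry--Esseen theorem \cite{s10} bounds the Kolmogorov distance from $R_j/\sqrt j$ to the standard normal distribution by $0.56\rho/\sqrt j$. Consequently, if $j\geq n\geq1$ and $\nu$ is $\sqrt{2\pi n}$ times the law of $x-R_j$ or of $x-Z_b-R_j$, then
\begin{equation}\label{conc}
\nu(I)\leq|I|+3\rho\qquad\text{for every interval }I.
\end{equation}
Integrating over level sets, we see that any measure satisfying (\ref{conc}) also satisfies
\begin{equation}\label{layer}
\int_{[A,\infty)}\kappa_X\dd\nu\leq\int_A^\infty\kappa_X(y)\dd y+3\rho\,\kappa_X(A),\qquad A\geq0,
\end{equation}
and the analogous bound for $|\kappa_X|$ on the negative half-line. In particular,
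\begin{equation}\label{crude}
|a_{n+i}|\leq Kn^{-1/2},\qquad n,i\geq1.
\end{equation}

Next we show that most steps of the walk do almost no smoothing. Let $\phi_n$ be the characteristic function of $R_n$, let $\varphi$ be the standard normal density, and put
\[
D_n=\sqrt n\int_\R\big(|\phi_{n-1}(t)|^2-|\phi_n(t)|^2\big)^{1/2}\e^{-t^2/2}\dd t.
\]

\begin{lemma}\label{lemD}
For $j\geq1$, we have $\sum_{n\leq j}n^{-1/2}D_n\leq Kj^{1/4}$.
\end{lemma}

\begin{proof}
Let $R_j'$ be an independent copy of $R_j$. By (\ref{conc}),
\[
\int|\phi_j(t)|^2\e^{-t^2/2}\dd t=2\pi\E[\varphi(R_j-R_j')]\leq Kj^{-1/2}.
\]
Two applications of the Cauchy--Schwarz inequality give
\[
\sum_{j<n\leq2j}n^{-1/2}D_n\leq\sqrt j\int|\phi_j(t)|\e^{-t^2/2}\dd t\leq Kj^{1/4}.
\]
It remains to sum over dyadic ranges.
\end{proof}

Along a block of steps that do no smoothing, the local law of the walk must be periodic, much as in the Choquet--Deny theorem. This leads to the main estimate.

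\begin{lemma}\label{lemblock}
For every integer $\ell\geq1$ there is $\epsilon=\epsilon(\ell,\rho)>0$ with the following property. If $p\leq\epsilon$ and $n^{-1}+\sum_{i=1}^\ell D_{n+i}\leq\epsilon$, then, for all $x$,
\begin{equation}\label{block}
\sqrt{2\pi n}\sum_{i=1}^\ell a_{n+i}\leq C\rho\ell+K,
\end{equation}
where $K$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
Consider any sequence of choices of $p$, $n$, $x$ and the summands, with third absolute moments at most $\rho$, along which $p\to0$, $n\to\infty$ and $\sum_{i=1}^\ell D_{n+i}\to0$. It suffices to find a subsequence along which the upper limit of the left-hand side of (\ref{block}) is at most $C\rho\ell+K$. The lemma then holds with $K+1$.

\smallskip

\emph{Step 1: passage to the limit.} For $0\leq i\leq\ell$, let $\mu_i$ and $\tilde\mu_i$ be $\sqrt{2\pi n}$ times the laws of $x-R_{n+i}$ and $x-Z_b-R_{n+i}$. Passing to a subsequence, we may assume that $\mu_i$ converges vaguely to a measure $\nu_i$ satisfying (\ref{conc}), and that $X_{n+i}\to_dY_i$ for $1\leq i\leq\ell$. By uniform integrability of the squares, $Y_i$ has mean zero and unit variance, and $\kappa_{X_{n+i}}\to\kappa_{Y_i}$ pointwise. This convergence is uniform because $Y_i^L$ has a continuous distribution function. Also, $\E[|Y_i|^3]\leq\rho$.

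The density $w_i$ of $\tilde\mu_i$ satisfies $w_i(y')\leq\e^{|y-y'|/b}w_i(y)$, and $b\to\infty$. Together with (\ref{conc}), this shows that the $w_i$ are uniformly bounded and have Lipschitz constants $O(1/b)$. Moreover, $w_i(y)=\E[w_{i-1}(y+X_{n+i})]$. We may therefore assume that all the $w_i$ converge locally uniformly to the same constant $\gamma'$, and (\ref{conc}) gives $0\leq\gamma'\leq1$.

We have $\sqrt{2\pi n}\,a_{n+i}=\int\kappa_{X_{n+i}}\dd(\mu_{i-1}-\tilde\mu_{i-1})$. Choose $A>0$ such that $\pm A$ are not atoms of $\nu_{i-1}$. Discarding negative terms and using (\ref{layer}), we bound the contribution of $\{|y|>A\}$ by
\[
\int_{y>A}\kappa_{X_{n+i}}\dd\mu_{i-1}+\int_{y<-A}|\kappa_{X_{n+i}}|\dd\tilde\mu_{i-1}\leq\frac\rho3-\int_{-A}^A|\kappa_{X_{n+i}}(y)|\dd y+\frac{6\rho^2}{A}.
\]
On $[-A,A]$ we use the upper semicontinuity of $\kappa_{Y_i}$. Letting $A\to\infty$ afterwards, we find that the upper limit of the left-hand side of (\ref{block}) is at most
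\begin{equation}\label{limit}
T-\gamma'\Theta+\frac13\sum_{i=1}^\ell\big(\rho-\E[|Y_i|^3]\big),\quad\text{where}\quad T=\sum_{i=1}^\ell\int\kappa_{Y_i}\dd\nu_{i-1},\quad \Theta=\frac13\sum_{i=1}^\ell\E[Y_i^3].
\end{equation}

\emph{Step 2: periodicity.} We have $\E|\e^{\mathrm itX}-\E[\e^{\mathrm itX}]|\leq(1-|\E[\e^{\mathrm itX}]|^2)^{1/2}$. So Fourier inversion gives, for every $z\in\R$,
\[
\E\big|(\varphi*\mu_{i-1})(z+X_{n+i})-(\varphi*\mu_i)(z)\big|\leq D_{n+i}.
\]
By (\ref{conc}), the functions $\varphi*\mu_i$ are uniformly bounded and converge locally uniformly to $\varphi*\nu_i$. Hence $(\varphi*\nu_{i-1})(z+y)=(\varphi*\nu_i)(z)$ for all $z$ and all $y$ in the support of $Y_i$. The $\nu_i$ are tempered and the Fourier transform of $\varphi$ has no zeros, so
\begin{equation}\label{shift}
\nu_i=\nu_{i-1}(\,\cdot+y)\qquad\text{for all }y\in\operatorname{supp}Y_i.
\end{equation}
Thus the $\nu_i$ are translates of one another. Their common group of periods is closed and contains all differences of points of $\operatorname{supp}Y_i$, for each $i$.

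If this group is $\R$, each $\nu_i$ is $\gamma$ times Lebesgue measure, for some $\gamma\in[0,1]$. Then $T=\gamma\Theta$, and (\ref{limit}) is at most $\rho\ell/3\leq C\rho\ell$. Otherwise the group is $h\Z$ for some $h>0$. For an independent copy $Y_1'$ of $Y_1$ we then have $2h=h\E[(Y_1-Y_1')^2]\leq\E[|Y_1-Y_1'|^3]\leq8\rho$, so $h\leq4\rho$.

\smallskip

\emph{Step 3: the lattice case.} For $u\in[0,1)$, let $\chi_u$ be the measure with mass $h$ at each point of $h(u+\Z)$. Then $\nu_0$ is $\gamma$ times a probability mixture of the measures $\chi_{u_0}$, $u_0\in[0,1)$, where $\gamma=\nu_0([0,h))/h\leq1$ by (\ref{conc}). Given $u_0$, define $u_1,\ldots,u_\ell\in[0,1)$ by requiring that $Y_i/h\in u_{i-1}-u_i+\Z$ almost surely. By (\ref{shift}), $\nu_i$ is $\gamma$ times the corresponding mixture of the $\chi_{u_i}$.

Write $\{\cdot\}$ for the fractional part. For real $w$,
\[
\sum_{j\in\Z}\big(\mathbf 1(u+j\geq0)-\mathbf 1(u+j\geq w)\big)=\lceil w-u\rceil=w-u+\{u-w\}.
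\]
Let $P$ be the $1$-periodic function equal to $t(1-t)(1-2t)/12$ on $[0,1]$. Its derivative is Lipschitz, and $P''(t)=\{t\}-\frac12$ almost everywhere. Take $w=Y_i^L/h$ above, and apply (\ref{ce}) to $y\mapsto P(u_{i-1}-y/h)$. This gives
\[
\int\kappa_{Y_i}\dd\chi_{u_{i-1}}=\frac{\E[Y_i^3]}3+h\Big(\frac12-u_{i-1}\Big)+2h^3\big(P(u_i)-P(u_{i-1})\big).
\]
Lemma \ref{lemlat} below, applied to $Y_i/h$, provides a function $\psi$ with $|\psi|\leq1$, depending only on $h$, such that
\[
\frac h2(1-u_{i-1}-u_i)+\bigg|\frac{\E[Y_i^3]}{3}+h^3\big(\psi(u_{i-1})-\psi(u_i)\big)\bigg|\leq C\E[|Y_i|^3].
\]
Sum the last two displays over $i$ and put $B=\sum_{i=1}^\ell\E[|Y_i|^3]$. The terms involving $P$ and $\psi$ telescope, and $h\leq4\rho$. After mixing over $u_0$, we obtain
\[
T\leq\gamma\big(\Theta+CB-|\Theta|\big)+K.
\]
Since $|\gamma-\gamma'|\leq1$ and $|\Theta|\leq B/3\leq CB$, it follows that
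\[
T-\gamma'\Theta\leq\gamma CB+(1-\gamma)|\Theta|+K\leq CB+K.
\]
So (\ref{limit}) is at most $CB+(\rho\ell-B)/3+K\leq C\rho\ell+K$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm2}.} Fix $\ell$ and let $p\leq\epsilon(\ell,\rho)$. Use Lemma \ref{lemblock} where it applies, and (\ref{crude}) where it does not. For every $n\geq1$, we get
\[
\frac1\ell\sum_{i=1}^\ell a_{n+i}\leq\frac{1}{\sqrt{2\pi n}}\bigg\{C\rho+\frac K\ell+\frac K\epsilon\bigg(\frac1n+\sum_{i=1}^\ell D_{n+i}\bigg)\bigg\}.
\]
We set $n=N_p$ and take expectations. As $|a_n|\leq2$, and the total variation distance between $N_p$ and $N_p+i$ is at most $ip$, we have $\E[a_{N_p+i}]=\E[a_{N_p}]+O(p)$. Also, $\E[N_p^{-1/2}]\sim\sqrt{\pi p}$ and $\E[N_p^{-3/2}]=O(p)$. By Lemma \ref{lemD} and Jensen's inequality,
\[
\E\big[N_p^{-1/2}D_{N_p+i}\big]=p\,\E\bigg[\sum_{n\leq N_p}n^{-1/2}D_{n+i}\bigg]=O(p^{3/4}).
\]
The implied constants depend only on $\ell$ and $\rho$. Lemma \ref{lemid} therefore gives
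\[
\PP(W\leq x)-L(x)\leq\Big(C\rho+\frac K\ell+o(1)\Big)\sqrt{p/2},
\]
uniformly in $x$ and in the summands. As $\ell$ is arbitrary, (\ref{goal}) holds. This proves (\ref{main3}), because $C/\sqrt2=(2+\sqrt2)/8$.

For optimality, let $a=(\sqrt2-1)^{1/2}$. Let $Y_1,Y_2,\ldots$ be i.i.d.\ with mean zero and values in $\{-a,1/a\}$, and put $X_i=(-1)^{i-1}Y_i$. Then
\[
\sigma=1,\qquad \rho_3=\frac{1+a^4}{a(1+a^2)}=\frac{1}{2Ca}.
\]
Modulo $a+1/a$, every $R_n$ is congruent to $0$ or $1/a$, so no $R_n$ takes a value in $(0,1/a)$. Inequality (\ref{gap}) with $t=\sqrt p/a=2C\rho_3\sqrt p$ shows that $\dK(S_p,Z)$ and $\dK(S_p^*,Z)$ are both at least $C\rho_3\sqrt{p/2}+O(p)$. \hfill$\Box$

\section{A moment inequality for lattice distributions}\label{sec5}

Esseen \cite{esseen} found the asymptotically best constant in the central limit theorem from an inequality between the span and the third moments of a lattice distribution. The following lemma plays the same role here. It also keeps track of the position of the lattice, which can move from one step to the next. As before, $C=(1+\sqrt2)/4$.

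\begin{lemma}\label{lemlat}
For $v>0$, let $\bar v=\min\{v,1/4\}$ and
\[
\psi(u)=u(1-u)\Big(\theta_*-\bar v+\frac\zeta6(1-2u)\Big),\qquad\text{where}\quad\theta_*=1-\frac1{\sqrt2},\quad\zeta=5-3\sqrt2.
\]
Let $u,u'\in[0,1)$, and let $Y$ take values in $u-u'+\Z$, with mean zero, variance $v$ and $\E[|Y|^3]<\infty$. Then
\begin{equation}\label{lat}
\frac v2(1-u-u')+\bigg|\frac{\E[Y^3]}{3}+\psi(u)-\psi(u')\bigg|\leq C\E[|Y|^3].
\end{equation}
\end{lemma}

\begin{proof}
The statement is invariant under $(u,u',Y)\mapsto(u',u,-Y)$, so we may assume that $\theta=u-u'\in[0,1)$. Put $v_0=\theta(1-\theta)$. For $\iota\in\{1,-1\}$, let $g(y)=C|y|^3-\iota y^3/3$. We must show that
\[
\Gamma:=\E[g(Y)]-v\Big(\frac{1-\theta}{2}-u'\Big)-\iota\big(\psi(u)-\psi(u')\big)\geq0.
\]

We first bound $\E[g(Y)]$ by interpolating $g$ at $\theta-1$ and $\theta$. For integers $j\geq1$, the second divided difference is
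\[
g[\theta-1,\theta,\theta+j]=\Big(C-\frac\iota3\Big)(j-1+3\theta)+\frac{2C(1-\theta)^3}{j+1}.
\]
This increases with $j$, because $C-\frac13\geq\frac C3$. Evaluating at $j=1$, and treating the points to the left by reflection, we find that
\begin{align*}
g[\theta-1,\theta,\theta+j]-\frac{1-\theta}2&\geq C-\frac12+\Big(\frac12-\iota\Big)\theta+C\theta^2(3-\theta)\geq\frac1{10}+\Big(\frac12-\iota\Big)\theta+\theta^2,\\
g[\theta-1,\theta,\theta-1-j]-\frac{1-\theta}2&\geq\Big(3C+\iota-\frac12\Big)(1-\theta)+C\theta^3\geq0.31(1-\theta)+0.6\theta^3>\frac29.
\end{align*}
(The last cubic is smallest at $\theta=\sqrt{31/180}<0.415$, where it equals $0.31(1-2\theta/3)>0.224$.) So all these divided differences are at least $(1-\theta)/2+r_\iota$, where $r_1=0$ and $r_{-1}=\min\{v_0,2/9\}$.

The variable $(Y-\theta)(Y-\theta+1)$ is non-negative and has mean $v-v_0$. In particular, $v\geq\bar v\geq v_0$. Newton's interpolation formula now gives
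\begin{equation}\label{newton}
\E[g(Y)]\geq v_0\Big(C(1-2v_0)+\frac\iota3(1-2\theta)\Big)+(v-v_0)\Big(\frac{1-\theta}2+r_\iota\Big).
\end{equation}
Direct expansion shows that $C(1-2v_0)-(1-\theta)/2=2C(\theta-\theta_*)^2$ and that
\[
\psi(u)-\psi(u')-\frac{v_0}{3}(1-2\theta)=v_0\big((\theta-\theta_*)^2+E_1\big)+(\bar v-v_0)E_0,
\]
where
\[
E_0=2\theta u'-v_0,\qquad E_1=2\theta u'-\frac{u'}{1-\theta}\big(2\theta_*+\zeta(1-u)\big).
\]
We combine these identities with (\ref{newton}) and discard the term $(v-\bar v)(u'+r_\iota)\geq0$. This leaves
\begin{equation}\label{Gam}
\Gamma\geq v_0\big((2C-\iota)(\theta-\theta_*)^2+u'-\iota E_1\big)+(\bar v-v_0)(u'+r_\iota-\iota E_0).
\end{equation}

Let $\iota=1$. Then $E_0\leq u'$ because $u'\leq1-\theta$, and $E_1\leq u'$ because $(2\theta-1)(1-\theta)\leq1/8<2\theta_*$. Hence $\Gamma\geq0$.

Let $\iota=-1$. Put $z=1-\theta$, $y=u'/z\in[0,1]$, $z_*=1/\sqrt2$ and $z_0=\sqrt2-1$. Then
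\[
u'+E_1=\zeta zy^2-2y(z-z_*)(z-z_0).
\]
We claim that this is at least $-2C(z-z_*)^2=-2C(\theta-\theta_*)^2$. For $z\leq z_0$, it is at least $-2(z_*-z)(z_0-z)\geq-2(z_0/z_*)(z-z_*)^2$, and $z_0/z_*=2-\sqrt2<C$. For $z>z_0$, minimising over $y\in\R$ gives the lower bound $-(z-z_*)^2(z-z_0)^2/(\zeta z)$, and $(z-z_0)^2/z\leq1-z_0<\zeta$. The claim follows. Since $E_0\geq-v_0$, inequality (\ref{Gam}) yields
\[
\Gamma\geq v_0(\theta-\theta_*)^2-\Big(\frac14-v_0\Big)\Big(v_0-\frac29\Big)_+.
\]
This is non-negative if $v_0\leq2/9$. Otherwise $\frac13<\theta<\frac23$ and $v_0-\frac29=(\theta-\frac13)(\frac23-\theta)$, so the subtracted term is at most $\frac1{108}(\theta-\frac13)$. By the AM--GM inequality, the first term is at least $\frac89(\frac13-\theta_*)(\theta-\frac13)>0.03(\theta-\frac13)$. Thus $\Gamma\geq0$ in this case too.
\end{proof}

\end{document}
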